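\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
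\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Dimension-lowering embeddings]{Dimension-lowering embeddings of derived categories via singular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a fully faithful functor between categories of perfect complexes on projective schemes can lower the dimension by any amount, once the target is allowed to be singular. For every $n$, the derived category of $\PP^n$ embeds in the perfect complexes on a reduced projective threefold, and on an integral projective fivefold. For $n\geq 3$, it embeds in the perfect complexes on no proper scheme of dimension two. Embeddings in dimensions three and five exist, more generally, for all varieties with a full exceptional collection and for all finite-dimensional algebras.
\end{abstract}

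\maketitle

\section*{Introduction}

The category $\Perf(X)$ of perfect complexes on a projective variety $X$ is usually studied by cutting it into semiorthogonal components. These components are often derived categories of other varieties: the centre of a blow-up and the base of a projective bundle are the standard examples \cite{orlov-bundles}. In such examples, the smaller category belongs to the variety of smaller dimension.

For smooth varieties this is a general law. It was predicted by Orlov's conjecture \cite{orlov-remarks} that the Rouquier dimension \cite{rouquier} of $\mathsf D^b(\Coh X)$ equals $\dim X$, and it was proved by Olander \cite{olander-ff,olander-ample}: if $X$ and $Y$ are smooth projective varieties and there is a fully faithful exact functor $\Perf(X)\to\Perf(Y)$, then
\begin{equation}\label{eq:monotone}\tag{$\ast$}
\dim X\leq \dim Y.
\end{equation}
The proof relies on the vanishing of $\Ext^p$ between coherent sheaves on $Y$ for $p>\dim Y$, and hence on the regularity of $Y$.

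For \emph{equivalences}, regularity has turned out to be irrelevant. Invariance of the dimension was obtained for Cohen--Macaulay Fourier--Mukai partners, under some further assumptions, in \cite{hls}, and Lank \cite{lank} has recently shown that Krull dimension is a Fourier--Mukai invariant in the singular setting. This leaves the problem of deciding whether \eqref{eq:monotone} holds for \emph{embeddings} with a singular target. It does if $X$ is smooth and $Y$ has rational singularities, because then $\Perf(Y)$ embeds in the derived category of a resolution. Beyond such cases, we know of neither a proof nor a counterexample in the literature.

The problem has a noncommutative side as well. Orlov \cite{orlov-gluing} embedded every proper dg-category with a full exceptional collection, and the perfect complexes over every finite-dimensional algebra over an algebraically closed field, in the derived category of a smooth projective variety. Belmans and Raedschelders \cite{belmans-raedschelders} found obstructions to doing so with a surface, and \eqref{eq:monotone} shows that smooth varieties of bounded dimension cannot suffice.

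Here we prove that \eqref{eq:monotone} fails for singular targets, and that no function of $\dim Y$ can replace its right-hand side. In fact, all the categories just mentioned already occur in dimension three.

\begin{theorem*}[Theorem \ref{thm:embedding}, Theorem \ref{thm:optimal}, Proposition \ref{prop:quasiprojective}]
Let $\kk$ be an algebraically closed field. Let $\mathcal T$ be either $\mathsf D^b(\Coh X)$, for a smooth projective variety $X$ with a full exceptional collection, or $\Perf(\Lambda)$, for a finite-dimensional algebra $\Lambda$. Then there are fully faithful exact functors
\[
\mathcal T\longrightarrow\Perf(Y)\longrightarrow\Perf(V),
\]
where $Y$ is a connected reduced projective scheme of pure dimension $3$ and $V$ is an integral projective scheme of dimension $5$.

For $X=\PP^n$, the least dimension of a proper scheme whose perfect complexes contain $\mathcal T$ is exactly $\min(n,3)$. In characteristic zero, $\mathsf D^b(\Coh\PP^n)$ also embeds in the perfect complexes on a normal quasi-projective fourfold with local complete intersection singularities.
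\end{theorem*}

The argument is given in \S\ref{sec:results}. A strong exceptional collection has no higher extensions, so the dg-category which it generates is determined by an ordinary linear category. It is therefore enough to find line bundles on $Y$ with a prescribed composition law and no higher $\Ext$ groups. On a curve $C$ of arithmetic genus one, distinct line bundles of degree zero are orthogonal, like the characters of a torus. This lets us store the composition law in the singularities of the fibres of a fibration over $C$, at no cost in dimension. The price is that $H^1(C,\OO_C)\neq0$, so every morphism is accompanied by an unwanted class in $\Ext^1$.

If properness is not required, these classes disappear on a $\mathbb G_a$-torsor over $C$. In the projective case we cancel them by attaching $\PP^1$-bundles over a rational surface. For this to work, the unwanted classes must be visible on a square-zero thickening of $C$, although the composition law is not. We arrange this by giving the fibration a monodromy with suitable Jordan blocks. This is the most delicate step, and it occupies \S\ref{sec:core}.

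\section{Preliminaries}

The field $\kk$ is algebraically closed, of any characteristic unless we say otherwise. Schemes are separated and of finite type over $\kk$, and a \emph{variety} is an integral scheme. An \emph{embedding} of triangulated categories is a $\kk$-linear, fully faithful exact functor.

\subsection{Directed categories and their realizations}

\begin{definition}
A \emph{directed category} is a $\kk$-linear category $\A$ with objects $1,\dots,r$ and finite-dimensional morphism spaces $A_{ij}=\A(i,j)$, such that $A_{ii}=\kk$ and $A_{ij}=0$ for $i>j$.

A \emph{realization} of $\A$ on a scheme $Y$ consists of line bundles $M_1,\dots,M_r$ with
\[
\Ext^p_Y(M_i,M_j)=0\qquad\text{for all $i,j$ and all $p>0$},
\]
together with isomorphisms $A_{ij}\cong\Hom_Y(M_i,M_j)$ compatible with composition.
\end{definition}

The next lemma is standard tilting theory.

\begin{lemma}\label{lem:tilting}
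A realization of $\A$ on $Y$ induces an embedding $\Perf(\A)\to\Perf(Y)$. Its essential image is the thick subcategory generated by the $M_i$, and it is admissible if $Y$ is proper.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the full dg-subcategory on the $M_i$ of the usual enhancement of $\Perf(Y)$. The dg-functors $\A\leftarrow\tau_{\leq0}\mathcal A\to\mathcal A$ are quasi-equivalences, and $\Perf(\mathcal A)$ is the thick subcategory generated by the $M_i$ \cite{keller-deriving}. The $M_i$ form an exceptional collection, so admissibility follows from \cite[Theorem 3.2]{bondal}.
\end{proof}

In particular, a full strong exceptional collection of line bundles on a smooth projective variety $X$ gives a directed category $\A$ with $\Perf(\A)\simeq\mathsf D^b(\Coh X)$. For $X=\PP^n$, the collection of \cite{beilinson} has $r=n+1$ and
\begin{equation}\label{eq:beilinson}
A_{ij}=\kk[x_0,\dots,x_n]_{j-i},
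\end{equation}
with composition given by multiplication.

\begin{definition}
A \emph{character} of $\A$ is a family of linear maps $\chi\colon A_{ij}\to\kk$ such that $\chi(\mathrm{id})=1$ and $\chi(ba)=\chi(b)\chi(a)$ for composable $a,b$. We say that $\A$ has \emph{enough characters} if no nonzero morphism is killed by all characters.
\end{definition}

\begin{remark}\label{rem:characters}
If $\A$ has a realization on a reduced scheme, then it has enough characters. Indeed, a closed point and trivializations of the fibres of the $M_i$ at that point define a character. A nonzero morphism of line bundles on a reduced scheme is nonzero at some closed point.
\end{remark}

\subsection{Gluing and mapping tori}

We use pushouts of schemes in the following form.

\begin{lemma}[{\cite[Th\'eor\`emes 2.2 and 5.4]{ferrand}}]\label{lem:gluing}
Let $Y'$ and $Z$ be projective schemes, let $Z'\subset Y'$ be a closed subscheme, and let $Z'\to Z$ be finite. Then the pushout $Y=Y'\sqcup_{Z'}Z$ is a proper scheme, and $Y'\sqcup Z\to Y$ is finite and surjective.

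Line bundles $M'$ on $Y'$ and $M_Z$ on $Z$, with an isomorphism between their pullbacks to $Z'$, are the pullbacks of a line bundle $M$ on $Y$. Omitting direct images from the notation, there is an exact sequence
\begin{equation}\label{eq:MV}
0\to M\to M'\oplus M_Z\to M'|_{Z'}\to0.
\end{equation}
\end{lemma}

It follows that $Y$ is reduced if $Y'$ and $Z$ are. Moreover, $M$ is ample if $M'$ and $M_Z$ are, since ampleness on a proper scheme can be checked on a finite surjective cover.

\subsubsection{Mapping tori}\label{sss:tori}
Let $T$ be a projective scheme with an automorphism $\gamma$. Its \emph{mapping torus} $T_\gamma$ is obtained from $T\times\PP^1$ by identifying $(y,\infty)$ with $(\gamma y,0)$. This is the pushout of Lemma \ref{lem:gluing} with $Z'=T\times\{0,\infty\}$ and $Z=T$.

Let $M$ be a line bundle on $T$ with an isomorphism $u\colon\gamma^*M\to M$. We also write $u$ for the induced operator on sections and on cohomology. The local sections $s$ of $M\boxtimes\OO_{\PP^1}$ with $s|_\infty=u(s|_0)$ form a line bundle $(M,u)$ on $T_\gamma$, and this construction respects tensor products. The map $s\mapsto s|_\infty-u(s|_0)$ gives a short exact sequence
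\[
0\to(M,u)\to M\boxtimes\OO_{\PP^1}\to M\to0,
\]
and hence a long exact sequence
\begin{equation}\label{eq:wang}
\cdots\to H^p(T_\gamma,(M,u))\to H^p(T,M)\xrightarrow{\,1-u\,}H^p(T,M)\to H^{p+1}(T_\gamma,(M,u))\to\cdots.
\end{equation}
A $\gamma$-stable closed subscheme $T'\subset T$ gives a closed immersion $T'_\gamma\to T_\gamma$, by the snake lemma applied to the short exact sequences for the structure sheaves. The sequence \eqref{eq:wang} is compatible with restriction to $T'_\gamma$.

\subsubsection{The nodal cubic}
The mapping torus of a point is the nodal plane cubic $C=\PP^1/(0\sim\infty)$. Every mapping torus has a natural morphism to $C$. For $c\in\kk^\times$ we write $\mathcal P(c)$ for the line bundle $(\OO,c)$ on $C$. This identifies $\kk^\times$ with $\Pic^0(C)$, and \eqref{eq:wang} gives
\begin{equation}\label{eq:nodal}
H^0(C,\OO_C)=H^1(C,\OO_C)=\kk,\qquad H^*(C,\mathcal P(c))=0\quad\text{for }c\neq1.
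\end{equation}
We choose a smooth point $o\in C$. Then $p\mapsto\OO_C(p-o)$ is a bijection from the smooth closed points of $C$ to $\Pic^0(C)$.

\section{Results on embeddings in low dimension}\label{sec:results}

\subsection{Setup}\label{ss:setup}
Let $\A$ be a directed category with enough characters, and assume that $A_{ij}\neq0$ for some $i<j$. In particular $r\geq2$.

We call $\theta=(\theta_1,\dots,\theta_r)\in(\kk^\times)^r$ \emph{generic} if the ratios $\theta_j/\theta_i$, for ordered pairs $i\neq j$, are pairwise distinct and different from $1$. For generic $\theta$, we define distinct smooth points $p_1,\dots,p_r$ of $C$ by
\[
\OO_C(p_i-o)\cong\mathcal P(\theta_i^{-1}).
\]
Thus $\OO_C(p_i-p_j)\cong\mathcal P(\theta_j/\theta_i)$. We form the split square-zero thickening
\begin{equation}\label{eq:thick}
C_\theta=\Spec_C\Bigl(\OO_C\oplus\bigoplus_{i<j}A_{ij}\otimes\mathcal P(\theta_j/\theta_i)\Bigr),
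\end{equation}
and we let $P_i$ be the pullback of $\OO_C(p_i)$ to $C_\theta$. By \eqref{eq:nodal} and genericity, for all $i,j$ we have
\begin{equation}\label{eq:thickext}
\Ext^p_{C_\theta}(P_i,P_j)\cong
\begin{cases}A_{ij}&p=0,1,\\0&p\geq2.\end{cases}
\end{equation}
The scheme $C_\theta$ remembers the vector spaces $A_{ij}$, but not the composition of $\A$.

\subsection{The quasi-projective case}
We begin with a simpler construction, which is independent of \S\ref{ss:setup} and shows the role of curves of genus one. It uses Serre's surface, the nontrivial $\mathbb G_a$-torsor over an elliptic curve. The cohomology of this surface is well known (see \cite{laumon}), and we recall the computation.

\begin{proposition}\label{prop:quasiprojective}
Assume that $\kk$ has characteristic zero, and let $n\geq2$. Then $\mathsf D^b(\Coh\PP^n)$ embeds in $\Perf(Y)$ for a quasi-projective local complete intersection $Y$. One can take $Y$ to be a normal variety of dimension $4$, or an irreducible nonreduced scheme of dimension $2$.
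\end{proposition}
\begin{proof}
Let $E$ be an elliptic curve, $L\in\Pic^0(E)$ an element of infinite order, and $0\to\OO_E\to\mathcal F\to\OO_E\to0$ a nonsplit extension. There are exact sequences
\[
0\to\Sym^{m}\mathcal F\to\Sym^{m+1}\mathcal F\to\OO_E\to0,
\]
and $Z=\Spec_E(\varinjlim_m\Sym^m\mathcal F)$ is a smooth surface. By \cite[Theorems 5 and 9]{atiyah}, each $\Sym^m\mathcal F$ has $h^0=h^1=1$. The transition maps are therefore bijective on $H^0$ and zero on $H^1$, so $H^*(Z,\OO_Z)=\kk$. For $e\neq0$, the bundle $L^e\otimes\Sym^m\mathcal F$ is an iterated extension of copies of $L^e$, so $H^*(Z,L^e)=0$.

Let $B$ be a quotient of $\kk[x_0,\dots,x_n]$ by forms of degree $n+1$, and set
\[
Y=\Spec_Z\bigoplus_{m\geq0}B_m\otimes L^{-m}.
\]
Then
\[
\Ext^*_Y(L^i,L^j)=\bigoplus_mB_m\otimes H^*(Z,L^{j-i-m})=B_{j-i},
\]
placed in degree zero, and composition is multiplication in $B$. Hence $L,\dots,L^{n+1}$ realize the category \eqref{eq:beilinson}, and Lemma \ref{lem:tilting} gives the embedding.

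Locally over $Z$, the scheme $Y$ is a product with $\Spec B$. For $n+1$ general forms, $B$ is a local Artinian complete intersection. For $n-1$ general forms, $B$ is a two-dimensional graded complete intersection with an isolated singularity, hence a normal domain. These choices give the two cases.
\end{proof}

The case $n=1$ is trivial, since $\mathsf D^b(\Coh\PP^1)$ embeds in the derived category of $\PP^1\times\PP^3$.

\subsection{The projective case}
We shall glue two threefolds along $C_\theta$. One of them reproduces the groups $\Hom$ in \eqref{eq:thickext} and has no higher $\Ext$. As in \cite{orlov-gluing}, its morphisms come from projective bundles. To keep the dimension fixed, we attach all these bundles along a common section instead of stacking them.

\begin{lemma}\label{lem:cap}
For every generic $\theta$, there are a reduced projective scheme $Y_2$ of pure dimension $3$, a closed immersion $C_\theta\to Y_2$, and line bundles $N'_i$ on $Y_2$ restricting to $P_i$, such that:
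\begin{enumerate}
\item $\Ext^p(N'_i,N'_j)=0$ for all $i,j$ and $p>0$;
\item the restriction $\Hom(N'_i,N'_j)\to\Hom(P_i,P_j)$ is bijective for all $i,j$;
\item some ample line bundle on $Y_2$ restricts on $C_\theta$ to the pullback of a line bundle of positive degree on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at $p_1,\dots,p_r$, with exceptional curves $E_i$, and put $L_i=\OO_S(E_i)$. We identify $C$ with its strict transform, so that $L_i|_C=\OO_C(p_i)$. For $i\neq j$, the derived direct image of $L_i^{-1}L_j$ on $\PP^2$ is the ideal sheaf of $p_i$, which has no cohomology. Hence
\begin{equation}\label{eq:orthogonal}
\Ext^*_S(L_i,L_i)=\kk,\qquad\Ext^*_S(L_i,L_j)=0\quad\text{for }i\neq j.
\end{equation}

Choose a basis of each $A_{ij}$ with $i<j$. For a basis element $a\in A_{ij}$, let $\pi\colon Z_a\to S$ be the $\PP^1$-bundle which completes $\Spec_S\Sym(L_iL_j^{-1})$. Write $S^0_a$ for its zero section and $S_a^\infty$ for its section at infinity. The conormal bundle of $S_a^0$ is $L_iL_j^{-1}$, and
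\begin{equation}\label{eq:ruled}
\OO(S_a^\infty-S_a^0)\cong\pi^*(L_iL_j^{-1}),\qquad \mathbb R\pi_*\OO(-S_a^0-S_a^\infty)\cong\OO_S[-1].
\end{equation}
Let $Y_2$ be obtained from $\bigsqcup_aZ_a$ by identifying all the zero sections with $S$, as in Lemma \ref{lem:gluing}. It is reduced and of pure dimension $3$, and it has a retraction $\pi\colon Y_2\to S$. The ideal of $S$ in $Y_2$ is
\[
\mathcal I=\bigoplus_a\OO_{Z_a}(-S_a^0),\qquad\text{with}\qquad\mathcal I/\mathcal I^2=\bigoplus_{i<j}A_{ij}\otimes L_iL_j^{-1}.
\]
The retraction identifies the subscheme defined by $\mathcal I^2$ with $\Spec_S(\OO_S\oplus\mathcal I/\mathcal I^2)$. Its part over $C$ is $C_\theta$.

The $S_a^\infty$ are Cartier divisors on $Y_2$ disjoint from $S$. We define
\[
N'_j=\pi^*L_j\otimes\OO\Bigl(\sum_{a\text{ with target }j}S_a^\infty\Bigr).
\]
This restricts to $P_j$ on $C_\theta$. For a sufficiently ample $H$ on $S$, the line bundle $\pi^*H\otimes\OO(\sum_aS_a^\infty)$ is ample on each $Z_a$, hence on $Y_2$. This proves projectivity and (3).

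Fix a basis element $a\in A_{ij}$ and two indices $h,h'$. We compute the cohomology on $Z_a$ of
\[
G=(N'_h)^{-1}\otimes N'_{h'}\otimes\OO_{Z_a}(-S_a^0),
\]
using \eqref{eq:orthogonal} and \eqref{eq:ruled}.
\begin{itemize}
\item If $h=h'$, or if both differ from $j$, then $G$ has degree $-1$ on the fibres of $\pi$. It has no cohomology.
\item If $h=j\neq h'$, then $\mathbb R\pi_*G=L_j^{-1}L_{h'}[-1]$, which has no cohomology.
\item If $h\neq j=h'$, then $G\cong\pi^*(L_h^{-1}L_i)$. This has no cohomology for $h\neq i$, and it is trivial for $h=i$.
\end{itemize}
So $a$ contributes only for $(h,h')=(i,j)$. In that case it contributes a one-dimensional $H^0$, spanned by a nowhere vanishing section $s_a$ of $G$.

Now tensor $0\to\mathcal I\to\OO_{Y_2}\to\OO_S\to0$ with $(N'_i)^{-1}N'_j$ and use \eqref{eq:orthogonal}. We obtain (1). We also find that $\Hom(N'_i,N'_j)$ is zero for $i>j$, consists of the scalars for $i=j$, and has the $s_a$ as a basis for $i<j$. On $C_\theta$, the section $s_a$ restricts to a generator of the summand indexed by $a$. Comparing with \eqref{eq:thickext} gives (2).
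\end{proof}

We come to the central statement.

\begin{theorem}\label{thm:main}
A directed category has a realization on a connected reduced projective scheme of pure dimension $3$ if and only if it has enough characters.
\end{theorem}
\begin{proof}
Necessity is Remark \ref{rem:characters}. If $A_{ij}=0$ for all $i<j$, then \eqref{eq:orthogonal} gives a realization on $S\times\PP^1$, where $S$ is the blow-up of $\PP^2$ at $r$ points. So let $\A$ be as in \S\ref{ss:setup}.

We need a second threefold, which carries the composition of $\A$ and reproduces the groups $\Ext^1$ in \eqref{eq:thickext}. Its construction is deferred to \S\ref{sec:core}. There, Proposition \ref{prop:core} provides a generic $\theta$, a reduced projective scheme $Y_1\supset C_\theta$ of pure dimension $3$, and line bundles $N_i$ on $Y_1$ restricting to $P_i$. The spaces $\Hom(N_i,N_j)$ form a category isomorphic to $\A$, and
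\begin{equation}\label{eq:extiso}
\Ext^p(N_i,N_j)\xrightarrow{\ \sim\ }\Ext^p(P_i,P_j)\qquad\text{for }p>0.
\end{equation}
Moreover, the pullback to $C_\theta$ of any line bundle of positive degree on $C$ extends to an ample line bundle on $Y_1$.

Take $Y_2$ as in Lemma \ref{lem:cap} for this $\theta$, and put
\[
Y=Y_1\sqcup_{C_\theta}Y_2.
\]
This is a connected reduced proper scheme of pure dimension $3$. The ample line bundle of Lemma \ref{lem:cap}(3) can be glued to an ample line bundle on $Y_1$, so $Y$ is projective. Glue $N_i$ and $N'_i$ to a line bundle $M_i$. From \eqref{eq:MV} we get a long exact sequence
\[
\cdots\to\Ext^p(M_i,M_j)\to\Ext^p(N_i,N_j)\oplus\Ext^p(N'_i,N'_j)\xrightarrow{\ d^p\ }\Ext^p(P_i,P_j)\to\cdots.
\]
By Lemma \ref{lem:cap}(2), the map $d^0$ is surjective, and its kernel projects isomorphically onto $\Hom(N_i,N_j)$. By Lemma \ref{lem:cap}(1) and \eqref{eq:extiso}, the map $d^p$ is bijective for $p>0$. Hence $\Ext^p(M_i,M_j)=0$ for $p>0$, and restriction to $Y_1$ gives isomorphisms
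\[
\Hom(M_i,M_j)\cong\Hom(N_i,N_j)\cong A_{ij}.
\]
Restriction respects composition, so the $M_i$ realize $\A$.
\end{proof}

\subsection{Applications}
The scheme $Y$ is reducible. We first show that this can be remedied in two further dimensions. The proof projects a singularity to a hypersurface and perturbs the equation while keeping the conductor, a device used for normal surface singularities in \cite{parameswaran-vanstraten}.

\begin{lemma}\label{lem:divisor}
Let $D$ be a reduced closed subscheme of a projective space, of pure dimension $d\geq1$. There is a projective variety $V$ which contains $D$ as an effective Cartier divisor, with $\OO_V(-D)|_D\cong\OO_D(1)$.
\end{lemma}
\begin{proof}
Let $B$ be the homogeneous coordinate ring of $D$. A general linear projection $D\to\PP^d$ is finite, and it is \'etale at the generic points of $D$. It makes $B$ a finite graded algebra over $Q=\kk[x_0,\dots,x_d]$. This algebra is torsion-free over $Q$, because $D$ is reduced and of pure dimension.

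Let $K$ be the fraction field of $Q$. The \'etale $K$-algebra $B\otimes_QK$ is generated by one element $T$, which we may take in $B$. Thus $B\otimes_QK=K[T]/(f)$ with $f$ monic of some degree $e$, and $f\in Q[T]$ because $Q$ is normal. Put $B^\circ=Q\oplus QT\oplus\dots\oplus QT^{e-1}$, and choose $0\neq\delta\in Q$ with
\[
B^\circ\subset B\subset\delta^{-1}B^\circ.
\]
Choose also $c$ such that $B$ is generated as a $Q$-module in degrees at most $c$.

Let $h=\delta^2x_0^N$. We take $N>2c$ such that $m=\deg_{x_0}h$ is prime to $e$, and such that $m/e$ exceeds the $x_0$-degree of every coefficient of $f$. For the valuation $-\deg_{x_0}$ of $K$, the Newton polygon of $f+h$ is the single segment from $(0,-m)$ to $(e,0)$. Therefore $K[T]/(f+h)$ is a field.

Identify this field with $K[T]/(f)$ as a $K$-vector space, using polynomials of degree less than $e$, and denote its multiplication by $*$. For $b,b'\in B^\circ$ we have $b*b'-bb'\in hB^\circ$. Consequently
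\[
b*b'-bb'\in x_0^NB\qquad\text{for }b,b'\in B.
\]
So $(B,*)$ is a finite $Q$-algebra and a domain. Apply the last formula to homogeneous generators of degree at most $c$. Since $N>2c$, bilinearity over $Q$ gives
\begin{equation}\label{eq:perturb}
b*b'-bb'\in B_{>l+l'}\qquad\text{for }b\in B_l,\ b'\in B_{l'}.
\end{equation}

It follows that $\mathcal R=\bigoplus_{l\geq0}B_{\geq l}$ is a graded domain under $*$. Let $\mathfrak m=(x_0,\dots,x_d)$. We have $\mathfrak mB_{\geq l}=B_{\geq l+1}$ for $l\geq c$, so $\mathcal R$ is finite over its subring $\bigoplus_l\mathfrak m^l$. Hence $V^\circ=\Proj\mathcal R$ is a quasi-projective variety, finite and surjective over the blow-up of $\mathbb A^{d+1}$ at the origin.

The preimage of the exceptional divisor is the effective Cartier divisor $\Proj(\mathcal R/\mathfrak m\mathcal R)$. In degrees $l\geq c$, the ring $\mathcal R/\mathfrak m\mathcal R$ agrees with $B$, and by \eqref{eq:perturb} it has the original multiplication. So this divisor is $D$. Its conormal bundle is the pullback of $\OO_{\PP^d}(1)$, which is $\OO_D(1)$. Any projective closure $V$ of $V^\circ$ has the required properties, since $D$ is proper and thus remains closed in $V$.
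\end{proof}

\begin{corollary}\label{cor:integral}
Let $Y$ be a reduced projective scheme of pure dimension $d$. Then $\Perf(Y)$ embeds in $\Perf(V)$ for a projective variety $V$ of dimension $d+2$.
\end{corollary}
\begin{proof}
We argue as in the blow-up formula of \cite{orlov-bundles}. Let $H$ be very ample on $Y$. Apply Lemma \ref{lem:divisor} to $D=Y\times\PP^1$, embedded by $H\boxtimes\OO(1)$. Let $p\colon D\to Y$ be the projection and $\iota\colon D\to V$ the inclusion. Since $D$ is a Cartier divisor, $\iota_*p^*$ preserves perfect complexes.

It suffices to check full faithfulness on shifts of vector bundles $G,G'$ on $Y$. There is a triangle
\[
p^*G\otimes\OO_D(1)[1]\to\mathbb L\iota^*\iota_*p^*G\to p^*G.
\]
We have $\mathbb Rp_*\OO_D(-1)=0$, so $\Ext^*_D(p^*G\otimes\OO_D(1),p^*G')=0$. By adjunction, the natural maps
\[
\Ext^*_Y(G,G')\to\Ext^*_D(p^*G,p^*G')\to\Ext^*_V(\iota_*p^*G,\iota_*p^*G')
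\]
are bijective.
\end{proof}

\subsubsection{Exceptional collections and finite-dimensional algebras}
We use the following result of Orlov \cite[Theorem 5.8]{orlov-gluing}. Let $\mathcal T$ be the homotopy category of a pretriangulated dg-category. Assume that $\mathcal T$ is proper, meaning that $\bigoplus_p\Hom(G,G'[p])$ is finite-dimensional for all $G,G'$, and that it has a full exceptional collection. Then $\mathcal T$ embeds in $\mathsf D^b(\Coh X)$, where $X$ is an iterated projective bundle over a point.

\begin{theorem}\label{thm:embedding}
Let $\mathcal T$ be one of the following:
\begin{enumerate}
\item a proper triangulated category with a dg-enhancement and a full exceptional collection, for instance $\mathsf D^b(\Coh\PP^n)$;
\item the category $\Perf(\Lambda)$, for a finite-dimensional algebra $\Lambda$.
\end{enumerate}
Then there are embeddings $\mathcal T\to\Perf(Y)\to\Perf(V)$, where $Y$ is a connected reduced projective scheme of pure dimension $3$ and $V$ is a projective variety of dimension $5$. In case \textup{(1)}, the image of $\mathcal T$ is admissible in both categories.
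\end{theorem}
\begin{proof}
By \cite{dlab-ringel}, $\Lambda$ is the endomorphism algebra of a projective module over a finite-dimensional quasi-hereditary algebra $\Gamma$. So $\Perf(\Lambda)$ embeds in $\Perf(\Gamma)$, in which the standard modules form a full exceptional collection. This reduces (2) to (1). Orlov's result reduces (1) to the case $\mathcal T=\mathsf D^b(\Coh X)$, with $X$ an iterated projective bundle.

Such an $X$ has a full strong exceptional collection of line bundles (cf.\ \cite{costa-miroroig}). Indeed, let $(L_i)$ be such a collection on $X'$, and let $\pi\colon\PP(\mathcal E)\to X'$ be a projective bundle with $\pi_*\OO(1)=\mathcal E$. After twisting $\mathcal E$ by a sufficiently ample line bundle, the bundles $L_i^{-1}L_j\otimes\Sym^m\mathcal E$ have no higher cohomology for $0\leq m<\rk\mathcal E$. The $\pi^*L_i(m)$, for $m$ in this range, then form a strong exceptional collection, which is full by \cite{orlov-bundles}.

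The resulting directed category $\A$ satisfies $\Perf(\A)\simeq\mathsf D^b(\Coh X)$, and it has enough characters by Remark \ref{rem:characters}. Now apply Theorem \ref{thm:main}, Lemma \ref{lem:tilting} and Corollary \ref{cor:integral}. Admissibility in case (1) is again \cite[Theorem 3.2]{bondal}.
\end{proof}

Since $\Perf(Y)\subset\mathsf D^b(\Coh Y)$, the inequality \eqref{eq:monotone} fails for bounded derived categories of coherent sheaves too.

\subsubsection{The least possible dimension}
On a smooth projective surface, the antisymmetrized Euler form has rank at most two. This was used as an obstruction to embeddings in \cite{belmans-raedschelders}. The obstruction persists on singular surfaces, and it shows that dimension three is optimal.

\begin{theorem}\label{thm:optimal}
Let $n\geq1$. The least dimension of a proper scheme $Y$ admitting an embedding $\mathsf D^b(\Coh\PP^n)\to\Perf(Y)$ is $\min(n,3)$.
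\end{theorem}
\begin{proof}
The value is attained by $\PP^n$ itself or by Theorem \ref{thm:embedding}. Conversely, let $\Phi$ be an embedding, and let $d=\dim Y\leq2$. We show that $n\leq d$.

The objects $\Phi(\OO(i))$ are indecomposable, and consecutive ones are linked by nonzero morphisms. So they all live on one connected component of $Y$, and we may assume that $Y$ is connected. Let $W\subset K_0(\PP^n)\otimes\mathbb Q$ be the kernel of $\rk\circ\,\Phi$. It has codimension at most one.

By d\'evissage and resolution of singularities in dimension at most two, the class of $\OO_Y$ in the Grothendieck group of coherent sheaves can be written as $\sum_\nu m_\nu[\mathbb Rf_{\nu*}\OO_{Y_\nu}]$. Here $f_\nu\colon Y_\nu\to Y$ are morphisms from smooth projective varieties of dimension at most $d$. The projection formula gives
\[
\chi(G,G')=\sum_\nu m_\nu\,\chi(\mathbb Lf_\nu^*G,\mathbb Lf_\nu^*G')\qquad\text{for }G,G'\in\Perf(Y).
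\]
By Riemann--Roch, the Euler pairing of two classes of rank zero is $-c_1\cdot c'_1$ on a surface and $0$ on a curve. On a point, a class of rank zero pairs trivially with everything.

The Euler form of $\PP^n$ is nondegenerate on a space of dimension $n+1$. If $d=0$, the nonzero subspace $W$ lies in its kernel, which is impossible. If $d=1$, then $W$ is totally isotropic. Hence $2n\leq n+1$, so $n=1$.

If $d=2$, the Euler form is symmetric on $W$, so its antisymmetrization has rank at most $2$. The value of the antisymmetrization on $(\OO(i),\OO(j))$ is $P(j-i)-P(i-j)$, where $P(x)=\binom{x+n}{n}$. All coefficients of $P$ are positive. So for $n\geq3$ the polynomial $P(x)-P(-x)$ has degree at least $3$, and its translates span a space of dimension at least $4$. The rank would then be at least $4$. Therefore $n\leq2$.
\end{proof}

\begin{remark}
Theorem \ref{thm:embedding} cannot hold for all smooth projective $X$. If $H^{\dim X}(X,\OO_X)\neq0$, then \eqref{eq:monotone} holds for every proper $Y$, by a familiar argument (cf.\ \cite{kuznetsov}). The image of an embedding is admissible \cite{bondal-vdb}, and the enhancement which it inherits is equivalent to the usual one \cite{lunts-orlov}. So the Hochschild homology of $X$ is a direct summand of that of $Y$. By \cite{keller-cyclic}, the former is $H^{\dim X}(X,\OO_X)$ in cohomological degree $\dim X$, while the latter vanishes in cohomological degrees above $\dim Y$.
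\end{remark}

\begin{remark}
Our projective examples are not claimed to be normal, and our normal examples are not proper. We do not know whether \eqref{eq:monotone} can fail for a normal projective variety, or for an integral projective scheme of dimension less than five.
\end{remark}

\section{Storing a composition law in a mapping torus}\label{sec:core}

It remains to construct the threefold $Y_1$ used in the proof of Theorem \ref{thm:main}.

\subsection{The result}
Let $\A$ be as in \S\ref{ss:setup}.

\begin{proposition}\label{prop:core}
There are a generic $\theta$, a reduced projective scheme $Y_1$ of pure dimension $3$, a closed immersion $C_\theta\to Y_1$, and line bundles $N_i$ on $Y_1$ restricting to $P_i$, such that:
\begin{enumerate}
\item there are isomorphisms $A_{ij}\cong\Hom(N_i,N_j)$ compatible with composition;
\item the restriction $\Ext^p(N_i,N_j)\to\Ext^p(P_i,P_j)$ is bijective for all $i,j$ and $p>0$;
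\item the pullback to $C_\theta$ of any line bundle of positive degree on $C$ extends to an ample line bundle on $Y_1$.
\end{enumerate}
\end{proposition}

We obtain $Y_1$ as the mapping torus of a surface. By \eqref{eq:wang}, morphisms then correspond to eigenvectors of the monodromy, and extensions correspond to the opposite ends of its Jordan blocks. The eigenvectors will multiply as in $\A$, while the opposite ends will be linearly independent in the cotangent space at a fixed point.

\subsection{A ring of exponential polynomials}
Since the $A_{ij}$ are finite-dimensional, finitely many characters suffice to detect all nonzero morphisms. Together they give injective linear maps
\[
\rho\colon A_{ij}\to\kk^N,\qquad\rho(\mathrm{id})=1,\quad\rho(ba)=\rho(b)\rho(a),
\]
with values in the product algebra $\kk^N$. We also choose roots of unity $\zeta_1,\dots,\zeta_r\in\kk$ such that
\begin{equation}\label{eq:independent}
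\zeta_1^{c_1}\cdots\zeta_r^{c_r}\neq1\qquad\text{for all }0\neq(c_1,\dots,c_r)\in\ZZ^r\text{ with }|c_i|\leq r.
\end{equation}
For example, take $\zeta_i=\zeta^{(2r+1)^i}$, where $\zeta$ has finite order greater than $(2r+1)^{r+1}$. We write $\zeta_{ij}=\zeta_j/\zeta_i$. As $r\geq2$, the $\zeta_{ij}$ with $i\neq j$ are pairwise distinct and different from $1$.

Let $x$ be a variable ranging over $\ZZ$. The binomial coefficients $\binom xe$, for $e\geq0$, are linearly independent functions $\ZZ\to\kk$ in every characteristic. Let $\Pol_m$ be the span of those with $e\leq m$, and put $\Pol_{-1}=0$. Then
\begin{equation}\label{eq:pol}
\Pol_m\cdot\Pol_{m'}\subset\Pol_{m+m'},
\end{equation}
because the same holds for integer-valued polynomials. The difference operator $\Delta f(x)=f(x+1)-f(x)$ maps $\Pol_m$ onto $\Pol_{m-1}$, and its kernel consists of the constants.

Consider the reduced ring $\Fun(\ZZ,\kk^N)[z]$, graded by $\deg z=1$. Let $\sigma$ be its automorphism given by the shift $x\mapsto x+1$. We define $R$ to be the graded $\kk$-subalgebra generated by $z$, by $xz$, and by the elements
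\begin{equation}\label{eq:generators}
\rho(a)\,\zeta_{ij}^{\,x}\,f(x)\,z^{j-i},\qquad i<j,\quad a\in A_{ij},\quad f\in\Pol_{j-i-1}.
\end{equation}
We call \eqref{eq:generators} a generator \emph{of type $(i,j)$}. The algebra $R$ is finitely generated and reduced, it has $R_0=\kk$, and $\sigma$ restricts to an automorphism of it. Let $Q\subset R$ be the polynomial subring
\[
Q=\begin{cases}\kk[z,xz]&\text{in characteristic zero},\\ \kk[z]&\text{in positive characteristic}.\end{cases}
\]

\begin{lemma}\label{lem:finite}
The $Q$-module $R$ is finite and torsion-free.
\end{lemma}
\begin{proof}
A function $\ZZ\to\kk^N$ with finitely many values is integral over $\kk$. This applies to $\rho(a)\zeta_{ij}^x$. In positive characteristic it also applies to every element of $\Pol_m$. In characteristic zero, we have instead $f(x)z^m\in Q$ for $f\in\Pol_m$. In both cases all the generators of $R$ are integral over $Q$.

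In positive characteristic, the ambient ring is free over $Q$. In characteristic zero, $R$ lies in the span of the elements $v\lambda^xx^ez^m$, with $v\in\kk^N$ and $\lambda\in\kk^\times$. This span is free over $\kk[x,z]\supset Q$, because the functions $\lambda^xx^e$ are linearly independent.
\end{proof}

For any $i,j$, let $R_{ij}$ be the generalized eigenspace of $\sigma$ in $R_{j-i}$ for the eigenvalue $\zeta_{ij}$. Thus $R_{ii}=\kk$, and $R_{ij}=0$ for $i>j$. Let $R_+$ be the ideal of elements of positive degree.

\begin{lemma}\label{lem:eigenspace}
For $i<j$, formula \eqref{eq:generators} defines an isomorphism
\[
A_{ij}\otimes\Pol_{j-i-1}\xrightarrow{\ \sim\ }R_{ij}.
\]
Under this isomorphism, $\zeta_{ij}^{-1}\sigma-1$ corresponds to $1\otimes\Delta$, and $R_{ij}\cap R_+^2$ is contained in $A_{ij}\otimes\Pol_{j-i-2}$.
\end{lemma}
\begin{proof}
The map is injective because $\rho$ is. The formula for $\sigma$ is immediate, and it shows that the image lies in $R_{ij}$.

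Consider a product of $h$ factors taken from $\{z,xz\}$ and of $s$ generators of types $(i_1,j_1),\dots,(i_s,j_s)$. It has degree $h+\sum_\nu(j_\nu-i_\nu)$, and it lies in the generalized eigenspace for $\prod_\nu\zeta_{i_\nu j_\nu}$. Such products span $R$, and those with $h+s\geq2$ span $R_+^2$. Therefore $R_{ij}$ is spanned by the products with
\begin{equation}\label{eq:constraints}
h+\sum_\nu(j_\nu-i_\nu)=j-i,\qquad\prod_\nu\zeta_{i_\nu j_\nu}=\zeta_{ij},
\end{equation}
and $R_{ij}\cap R_+^2$ is spanned by those which also satisfy $h+s\geq2$.

The first equation of \eqref{eq:constraints} gives $s\leq r-1$. Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\ZZ^r$. The entries of
\[
\sum_\nu(\mathbf e_{j_\nu}-\mathbf e_{i_\nu})-(\mathbf e_j-\mathbf e_i)
\]
have absolute value at most $s+1\leq r$. So this vector is zero, by the second equation and \eqref{eq:independent}. Taking partial sums of its entries, we see that the intervals $[i_\nu,j_\nu)$ partition $[i,j)$. Hence $h=0$, and after reordering we have
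\[
i=i_1<j_1=i_2<\dots<j_{s-1}=i_s<j_s=j.
\]
The morphisms $a_1,\dots,a_s$ occurring in the generators are thus composable. By \eqref{eq:pol}, the product has the form
\[
\rho(a_s\cdots a_1)\,\zeta_{ij}^{\,x}\,f(x)\,z^{j-i}\qquad\text{with }f\in\Pol_{j-i-s}.
\]
Since $s\geq1$, this proves surjectivity. The case $s\geq2$ proves the last assertion.
\end{proof}

For $i<j$, let $\tau\colon R_{ij}\to A_{ij}$ extract the coefficient of $\binom{x}{j-i-1}$. Consider the algebra
\[
\overline R=\kk\oplus\bigoplus_{i<j}A_{ij},
\]
in which the second summand is an ideal of square zero. Extend $\tau$ to a linear map $R\to\overline R$, by the identity on $R_0$ and by zero on all the remaining generalized eigenspaces in the $R_m$. By Lemma \ref{lem:eigenspace}, this map kills $R_+^2$. So it is a surjective homomorphism of algebras
\begin{equation}\label{eq:tau}
\tau\colon R\to\overline R.
\end{equation}

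\subsection{A surface and its monodromy}
Put $\mathbf t=(t)$ in characteristic zero and $\mathbf t=(t,t')$ in positive characteristic, where the new variables have degree one. In both cases $Q[\mathbf t]$ is a polynomial ring in three variables of degree one. Define
\[
F=\Proj R[\mathbf t].
\]
By Lemma \ref{lem:finite}, $F$ is finite over $\PP^2=\Proj Q[\mathbf t]$ and of pure dimension $2$. It is reduced. The sheaves $\OO_F(m)$ are the pullbacks of the $\OO_{\PP^2}(m)$, so $\OO_F(1)$ is an ample line bundle.

We extend $\sigma$ to $R[\mathbf t]$ by letting it fix $\mathbf t$. For $q\in\kk^\times$, let $g$ be the automorphism of $R[\mathbf t]$ which fixes $\mathbf t$ and acts as $q^m\sigma$ on $R_m$. It acts on $F$ and on the line bundles $\OO_F(m)$. Put
\[
\theta_i=q^i\zeta_i.
\]

\begin{lemma}\label{lem:monodromy}
For all but finitely many $q$, the tuple $\theta$ is generic and the following holds for all $i,j$. The generalized eigenspace of $g$ in $H^*(F,\OO_F(j-i))$ for the eigenvalue $\theta_j/\theta_i$ is
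\[
R_{ij}\subset H^0(F,\OO_F(j-i)).
\]
\end{lemma}
\begin{proof}
We have $\theta_j/\theta_i=q^{j-i}\zeta_{ij}$. Two such ratios, for distinct pairs with the same nonzero value of $j-i$, differ by \eqref{eq:independent}. Each of the other conditions for genericity excludes finitely many $q$.

The degree in $\mathbf t$ is a second grading on $R[\mathbf t]$. It induces a $\sigma$-stable decomposition
\[
H^*(F,\OO_F(m))=\bigoplus_{e\in\ZZ}H^*(F,\OO_F(m))_e,
\]
and $g$ acts as $q^{m-e}\sigma$ on the summand of index $e$. The cohomology of the cone of
\[
R[\mathbf t]\to\bigoplus_m\mathbb R\Gamma(F,\OO_F(m))
\]
is, up to a shift, the local cohomology of $R[\mathbf t]$ at the irrelevant ideal of $Q[\mathbf t]$. By the K\"unneth formula for \v Cech complexes, this local cohomology is
\[
H^*_{Q_+}(R)\otimes_\kk H^*_{(\mathbf t)}(\kk[\mathbf t]).
\]
The second factor lives in negative $\mathbf t$-degrees. Hence the summand with $e=0$ is $R_m$, placed in cohomological degree zero. For $m=j-i$, the generalized eigenspace for $\theta_j/\theta_i$ in this summand is $R_{ij}$.

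On a summand with $e\neq0$, the eigenvalue $\theta_j/\theta_i$ occurs only if $q^e\zeta_{ij}$ is an eigenvalue of $\sigma$. The space $H^*(F,\OO_F(j-i))$ is finite-dimensional, and neither it nor $\sigma$ depends on $q$. So this happens for only finitely many $q$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:core}}
Fix $q$ as in Lemma \ref{lem:monodromy}, and let $Y_1$ be the mapping torus of $F$ for the automorphism induced by $g$. It is a reduced proper scheme of pure dimension $3$. Write $\varphi\colon Y_1\to C$ for the natural morphism, and define
\[
N_i=(\OO_F(i),\theta_i^{-1}g)\otimes\varphi^*\OO_C(o).
\]

Setting $t=1$, and $t'=0$ if this variable is present, the surjection \eqref{eq:tau} makes $\Spec\overline R$ a closed subscheme of $F$. This subscheme is stable under $g$, which acts on $A_{ij}\subset\overline R$ as the scalar $\theta_j/\theta_i$. Its mapping torus is therefore the scheme $C_\theta$ of \eqref{eq:thick}. By \S\ref{sss:tori}, we get a closed immersion $C_\theta\to Y_1$ over $C$. The invariant section $t$ trivializes $(\OO_F(1),g)$ on $C_\theta$. So $N_i$ restricts to the pullback of $\mathcal P(\theta_i^{-1})\otimes\OO_C(o)$, which is $P_i$.

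Let $H$ be a line bundle of positive degree on $C$. Then $(\OO_F(1),g)\otimes\varphi^*H$ is ample, because its pullback to $F\times\PP^1$ is ample. On $C_\theta$ it restricts to the pullback of $H$. This proves that $Y_1$ is projective, and it proves (3).

Next, we have $N_i^{-1}N_j=(\OO_F(j-i),u)$ with $u=(\theta_i/\theta_j)g$. By Lemma \ref{lem:monodromy}, the operator $1-u$ is invertible on a $u$-stable complement of $R_{ij}$ in $H^*(F,\OO_F(j-i))$. On $R_{ij}$ we have $u=\zeta_{ij}^{-1}\sigma$. So \eqref{eq:wang} shows that $\Ext^p(N_i,N_j)=0$ for $p\geq2$, and it gives an exact sequence
\[
0\to\Hom(N_i,N_j)\to R_{ij}\xrightarrow{\ 1-u\ }R_{ij}\to\Ext^1(N_i,N_j)\to0.
\]
For $i>j$ all terms vanish, and for $i=j$ they are all equal to $\kk$. For $i<j$, Lemma \ref{lem:eigenspace} identifies $u-1$ with the operator $1\otimes\Delta$ on $A_{ij}\otimes\Pol_{j-i-1}$. Its kernel consists of the sections
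\[
s(a)=\rho(a)\,\zeta_{ij}^{\,x}\,z^{j-i},\qquad a\in A_{ij}.
\]
Composition of morphisms is multiplication of sections, and $s(b)s(a)=s(ba)$. This proves (1).

Finally, apply \eqref{eq:wang} to $\Spec\overline R$. As $\theta$ is generic, it identifies $\Ext^1(P_i,P_j)$ with
\[
\overline R/(1-u)\overline R=A_{ij}.
\]
By the compatibility of \eqref{eq:wang} with restriction, the map $\Ext^1(N_i,N_j)\to\Ext^1(P_i,P_j)$ is induced by $\tau$. For $i>j$ both groups vanish, and for $i=j$ the map is the identity of $\kk$. For $i<j$ it is the map
\[
A_{ij}\otimes\bigl(\Pol_{j-i-1}/\Pol_{j-i-2}\bigr)\to A_{ij}
\]
which extracts the leading coefficient, and this is bijective. For $p\geq2$, both $\Ext^p(N_i,N_j)$ and $\Ext^p(P_i,P_j)$ vanish. This proves (2). \qed

\end{document}
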